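\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,url}

\renewcommand{\d}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vf}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\BBR}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Ci}{C^\infty}
\newcommand{\cprime}{\/{\mathsurround=0pt$'$}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[On symmetries of the equation of flat connections]
{On symmetries of the equation of flat connections:\\ a proof by dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Igonin, Kersten, and Krasil{\cprime}shchik proved that the canonical complex on
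the equation of flat connections in a fiber bundle has no cohomology in degrees
$0$ and $1$, so that every higher symmetry of this equation is a generalized
gauge symmetry. We give a short proof. By dilating the fibers about a leaf of
the connection, we show that locally the complex is a retract of a Koszul
complex. The argument uses neither induction on the order nor the horizontal
Poincar\'e lemma. It also gives acyclicity in all degrees below the dimension of
the base, and this bound is sharp.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}
An equation that describes a geometric structure inherits symmetries from the
transformations of the underlying space. The hard part is usually to show that
it has no others. We consider this question for flat connections.

Take a smooth fiber bundle $\pi\colon E\to M$ with base of dimension $n\ge1$ and
fibers of dimension $m\ge1$. In coordinates $x=(x_1,\dots,x_n)$ on the base and
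$y=(y^1,\dots,y^m)$ on the fiber, a connection lifts $\d/\d x_i$ to
$\d/\d x_i+\sum_\alpha v_i^\alpha(x,y)\,\d/\d y^\alpha$. It is \emph{flat} when
the lifts commute. With $v_i$ written as columns, this condition reads
\begin{equation}\label{eq:fce}
\frac{\d v_j}{\d x_i}+\frac{\d v_j}{\d y}\,v_i=
\frac{\d v_i}{\d x_j}+\frac{\d v_i}{\d y}\,v_j,\qquad 1\le i<j\le n.
\end{equation}
On the infinite prolongation $\CE_\fc$ of~\eqref{eq:fce}, Igonin, Kersten, and
Krasil{\cprime}shchik introduced a complex $(\CV^\bullet,\d_\fc)$ whose
$1$-cocycles are the higher symmetries and whose $1$-coboundaries are the
generalized gauge symmetries. Their main result~\cite[Theorem~2]{IKK} is that
\begin{equation}\label{eq:h=0}
H^0(\CV^\bullet)=0,\qquad H^1(\CV^\bullet)=0
\end{equation}
for every bundle. The second equality tacitly assumes $n\ge2$. For $n=1$
system~\eqref{eq:fce} is empty and the equality fails
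(Subsection~\ref{subs:top}).

The proof in~\cite{IKK} is the only one known to us. It filters the complex by
means of special coordinates on $\CE_\fc$ and transfers the leading terms of a
cocycle to an auxiliary jet space with infinitely many dependent variables.
There the horizontal Poincar\'e lemma is applied twice, first to show that the
leading terms are linear and then to remove them. Induction leads to the lowest
terms of the filtration, which are settled by computations left to the reader.

We replace these steps by one construction. Dilate the fibers by a factor $\mu$
about a leaf of the connection. This gives an endomorphism of the complex which
is the identity at $\mu=1$ and tends to zero as $\mu\to0$. Since $\mu$ may be any
positive function of $x$, every cocycle extends to a family of cocycles that
depends linearly on an arbitrary function. After that, \eqref{eq:h=0} comes down
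to dividing a polynomial by a variable.

The ingredients have the following sources. Exactness of closed families that are
linear in an arbitrary function is classical: see Wald~\cite{wald} and, for forms
with coefficients, Verbovetsky~\cite[Section~2.2]{verb}. The algebra in the second
half of Lemma~\ref{lem:R} is a version of that argument, and we give it in full.
Killing cohomology by dilations is familiar from the Poincar\'e lemma and from the
role of the Euler field in Gelfand--Fuks theory~\cite{fuks}. Our contribution is
to center the dilation at the leaf, which makes these ideas apply to $\CE_\fc$
through formula~\eqref{eq:Delta}. For zero-curvature equations with a
finite-dimensional Lie algebra, related local cohomology was reduced to Lie
algebra cohomology by BRST methods; see Barnich and Grigoriev~\cite{BG}. No result
of these works is used in our proofs.

Section~\ref{sec:basics} contains the definitions, and Section~\ref{sec:sym}
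contains the whole proof of~\eqref{eq:h=0}. The rest is supplementary:
Section~\ref{sec:higher} extends the result to all degrees $q<n$, and
Section~\ref{sec:ex} gives two examples.

\section{Basic facts}\label{sec:basics}
We follow~\cite{KV-book} for jets and symmetries and~\cite{IKK} for the definition
of the complex.

\subsection{Notation}
A \emph{chart} is an open set $\CU\subset E$ with coordinates $(x,y)$ as above.
Its shape is arbitrary, so an open subset of a chart is again a chart. We put
$\d_i=\d/\d x_i$. For commuting operators $T_1,\dots,T_n$ and a multi-index
$I=(I_1,\dots,I_n)$, we write $T^I=T_1^{I_1}\cdots T_n^{I_n}$.

\subsection{Jets of flat connections}
Denote by $[\nabla]_p$ the infinite jet of a connection $\nabla$ at $p\in E$. Its
\emph{adapted coordinates} are $x$, $y$, and the derivatives of the $v_i$ with
respect to $x$ and $y$ at $p$. The equation $\CE_\fc$ consists of the jets that
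satisfy~\eqref{eq:fce} and all its differential consequences. A function on
$\CE_\fc$ has \emph{order} $\le k$ if it is a smooth function of $x$, $y$, and the
derivatives of order $\le k$. The algebra $\Ci(\CE_\fc)$ consists of the functions
of finite order.

Every point of $\CE_\fc$ is the jet of a local flat connection. Indeed, by the
Frobenius theorem for formal power series, the commuting lifts have formal first
integrals $w=(w^1,\dots,w^m)$ with $\d w/\d y$ invertible. By Borel's lemma these
are the Taylor series of smooth functions, and the level sets of these functions
define a flat connection with the given jet.

A \emph{leaf} of a flat connection is a local section $y=\ga(x)$ such that
\begin{equation}\label{eq:leaf}
\d_i\ga=v_i(x,\ga),\qquad i=1,\dots,n.
\end{equation}
Exactly one germ of a leaf passes through each point. Let $D_{x_i}$ and
$D_{y^\alpha}$ be the total derivatives on $\CE_\fc$, and set
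$D_i=D_{x_i}+\sum_\alpha v_i^\alpha D_{y^\alpha}$. The fields $D_i$ commute
by~\eqref{eq:fce}. By the chain rule they differentiate along leaves:
\begin{equation}\label{eq:along}
(D_iF)\bigl([\nabla]_{(x,\ga(x))}\bigr)=
\frac{\d}{\d x_i}\Bigl(F\bigl([\nabla]_{(x,\ga(x))}\bigr)\Bigr),
\qquad F\in\Ci(\CE_\fc).
\end{equation}

\subsection{The complex}
Let $\CV=\CV^0$ be the module of vector fields on $\CE_\fc$ that locally have the
form $V_f=\sum_\alpha f^\alpha D_{y^\alpha}$, and let
$\CV^q=\Lambda^q(M)\otimes_{\Ci(M)}\CV$. The differential
$\d_\fc\colon\CV^q\to\CV^{q+1}$ is the Nijenhuis bracket with the globally defined
form $\sum_idx_i\otimes D_i$. It sends
$dx_{j_1}\wedge\dots\wedge dx_{j_q}\otimes V$ to
$\sum_idx_i\wedge dx_{j_1}\wedge\dots\wedge dx_{j_q}\otimes[D_i,V]$.

\subsubsection*{Coordinates}
Over a chart $\CU$, identify $\CV$ with the space $P$ of columns $f$ of $m$
functions on the part of $\CE_\fc$ lying over $\CU$. Then $[D_i,V_f]=V_{L_if}$,
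where
\[
L_i=D_i-A_i,\qquad (A_i)^\alpha_\beta=D_{y^\beta}(v_i^\alpha).
\]
The operators $L_i$ commute because the $D_i$ do, and each of them raises the
order by at most one. Cochains are forms in $dx_1,\dots,dx_n$ with coefficients in
$P$, and $\d_\fc=\sum_idx_i\wedge L_i$. In particular, $\sum_is_i\,dx_i$ is a
cocycle if and only if
\begin{equation}\label{eq:cocycle}
L_is_j=L_js_i\qquad\text{for all }i,j.
\end{equation}

\begin{remark}
The coordinate formula for $\d_\fc$ in the proof of~\cite[Lemma~1]{IKK} has a stray
factor $(-1)^q$. The cocycle condition used there in the proof of the main theorem
is~\eqref{eq:cocycle}.
\end{remark}

\section{Acyclicity and symmetries}\label{sec:sym}

\begin{theorem}[Igonin, Kersten, Krasil{\cprime}shchik]\label{thm:main}
For any fiber bundle, the map $\d_\fc\colon\CV\to\CV^1$ is injective. If $n\ge2$,
its image is the kernel of $\d_\fc\colon\CV^1\to\CV^2$.
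\end{theorem}

\begin{corollary}[description of symmetries]\label{cor:sym}
Let $n\ge2$. The generating sections of the higher symmetries of $\CE_\fc$ are
exactly those of the form $\vf_i=D_if-A_if$, and the field $V_f\in\CV$ is
determined by the symmetry.
\end{corollary}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:sym}}]
Generating sections of symmetries are the solutions of the linearized
equation~\cite{KV-book}. The linearization of~\eqref{eq:fce} is
$D_i\vf_j+A_j\vf_i=D_j\vf_i+A_i\vf_j$, which is~\eqref{eq:cocycle}.
\end{proof}

We now define the dilations. Fix a chart $\CU$ and a smooth function $\mu(x)>0$.
Given a local flat connection $\nabla$ and a point $p\in\CU$, let $\ga$ be the leaf
through $p$ and put
\[
h(x,y)=\bigl(x,\ \ga(x)+\mu(x)(y-\ga(x))\bigr),\qquad
\Phi_\mu\bigl([\nabla]_p\bigr)=[h^*\nabla]_p.
\]
The map $h$ is a fiber-preserving local diffeomorphism that fixes the graph of
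$\ga$ pointwise. Hence $h^*\nabla$ is flat and has $\ga$ as a leaf. Clearly
$\Phi_1=\id$.

\begin{lemma}\label{lem:dil}
The map $\Phi_\mu$ is well defined on jets and has the following properties.
\begin{enumerate}
\item Let $\mu=te^{u(x)}$ with a constant $t>0$. If $f\in P$ has order $\le k$,
then $\Phi_\mu^*f=f\circ\Phi_\mu$ is a smooth function of $t$, of the $\d^Iu$ with
$|I|\le k$, and of the adapted coordinates of order $\le k$. This function extends
smoothly to $t=0$.
\item The operator $\mu\Phi_\mu^*\colon P\to P$ commutes with $L_1,\dots,L_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $z=y-\ga(x)$. The leaves of $h^*\nabla$ are the solutions of
$\d_i(\ga+\mu z)=v_i(x,\ga+\mu z)$. So by~\eqref{eq:leaf} the coefficients of
$h^*\nabla$ are
\begin{equation}\label{eq:tilde}
\begin{split}
\tilde v_i(x,y)
&=v_i(x,\ga)+\frac{v_i(x,\ga+\mu z)-v_i(x,\ga)}{\mu}-\frac{\d_i\mu}{\mu}\,z\\
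&=v_i(x,\ga)+\Bigl(\int_0^1\frac{\d v_i}{\d y}(x,\ga+\tau te^uz)\,d\tau
-\d_iu\Bigr)z.
\end{split}
\end{equation}
Differentiate the last expression at most $k$ times, eliminate the derivatives of
$\ga$ by~\eqref{eq:leaf}, and evaluate at $p$. Since $z(p)=0$, the large bracket is
differentiated at most $k-1$ times in the surviving terms. The result is therefore
a polynomial in $te^u$ and the derivatives of $u$ and of the $v_j$ at $p$ of order
$\le k$. This proves (1) and shows that $[h^*\nabla]_p$ does not depend on the
representative of $[\nabla]_p$.

(2) All points of the leaf $\ga$ give the same $h$. Thus $\Phi_\mu$ maps
$[\nabla]_{(x,\ga(x))}$ to $[h^*\nabla]_{(x,\ga(x))}$ for all $x$.
Applying~\eqref{eq:along} to both connections, we get
$\Phi_\mu^*D_i=D_i\Phi_\mu^*$. By~\eqref{eq:tilde},
$\Phi_\mu^*A_i=A_i-(\d_i\mu/\mu)\id$. Hence
\[
\mu\Phi_\mu^*(L_if)=\mu(D_i-A_i)\Phi_\mu^*f+(\d_i\mu)\Phi_\mu^*f
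=L_i(\mu\Phi_\mu^*f).\qedhere
\]
\end{proof}

Let $P[\xi]$ be the space of polynomials in $\xi_1,\dots,\xi_n$ with coefficients
in $P$. The operators $L_i$ act on the coefficients. Define
$\ev\colon P[\xi]\to P$ by $\ev\bigl(\sum_I\xi^Ig_I\bigr)=\sum_IL^Ig_I$, so that
\begin{equation}\label{eq:ev}
\ev(\xi_ig)=\ev(L_ig)=L_i\ev(g),\qquad g\in P[\xi].
\end{equation}

\begin{lemma}\label{lem:R}
There is an $\BBR$-linear map $R\colon P\to P[\xi]$ such that
\[
R(L_if)=\xi_iR(f),\qquad \ev(R(f))=f.
\]
If $f$ has order $\le k$, then $R(f)$ has degree $\le k$ and coefficients of order
$\le 2k$.
\end{lemma}

\begin{proof}
For $f$ of order $\le k$ and an arbitrary smooth function $\la(x)$, set
\begin{equation}\label{eq:Delta}
\De_f(\la)=\frac{d}{d\ep}\Big|_{\ep=0}
\int_0^1e^{\ep\la}\,\Phi^*_{te^{\ep\la}}f\,dt.
\end{equation}
By Lemma~\ref{lem:dil}\,(1), the integrand is smooth up to $t=0$ and
\[
\De_f(\la)=\sum_{|I|\le k}(\d^I\la)\,f_I,
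\]
where the $f_I\in P$ have order $\le k$ and do not depend on $\la$. They are
unique, because the derivatives of $\la$ at a point can be chosen freely. For
$\la=1$, a change of the integration variable gives
\begin{equation}\label{eq:f0}
f_0=\De_f(1)=\frac{d}{d\ep}\Big|_{\ep=0}\int_0^{e^\ep}\Phi_t^*f\,dt=\Phi_1^*f=f.
\end{equation}
The integrand in~\eqref{eq:Delta} is $t^{-1}\mu\Phi_\mu^*f$ with $\mu=te^{\ep\la}$,
so Lemma~\ref{lem:dil}\,(2) yields
\begin{equation}\label{eq:DeltaL}
\De_{L_if}(\la)=L_i\De_f(\la)
=\sum_I\bigl((\d_i\d^I\la)\,f_I+(\d^I\la)\,L_if_I\bigr).
\end{equation}
Now replace $\d^I\la$ by $(\xi-L)^I$, that is, put
\[
R(f)=\sum_I(\xi-L)^If_I.
\]
The bounds on the degree and the order are visible from this formula.
By~\eqref{eq:DeltaL},
\[
R(L_if)=\sum_I(\xi-L)^I\bigl((\xi_i-L_i)f_I+L_if_I\bigr)=\xi_iR(f).
\]
By~\eqref{eq:ev}, the map $\ev$ annihilates all terms of $R(f)$ with $I\ne0$. Hence
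$\ev(R(f))=f_0=f$ by~\eqref{eq:f0}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
We first work over a chart. If $\d_\fc f=0$, then $\xi_1R(f)=R(L_1f)=0$. So
$R(f)=0$ and $f=\ev(R(f))=0$. This proves injectivity.

Let $n\ge2$ and let $s=\sum_is_i\,dx_i$ be a cocycle of order $\le k$. Applying $R$
to~\eqref{eq:cocycle}, we obtain
\[
\xi_1R(s_j)=\xi_jR(s_1),\qquad j=1,\dots,n.
\]
The equation with $j=2$ shows that $R(s_1)=\xi_1g$ for some $g\in P[\xi]$.
Cancelling $\xi_1$, we get $R(s_j)=\xi_jg$ for all $j$. Applying $\ev$ gives
$s_j=L_jf$, where $f=\ev(g)$ has order $\le3k$.

Thus a global cocycle of order $\le k$ has a primitive of order $\le3k$ over every
chart. By injectivity these primitives agree on the intersections of charts, so
they define a global primitive in $\CV$.
\end{proof}

\section{Higher cohomology}\label{sec:higher}
The same map $R$ works in higher degrees.

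\begin{theorem}\label{thm:higher}
For any fiber bundle, $H^q(\CV^\bullet)=0$ for all $q<n$.
\end{theorem}

\begin{proof}
Over a chart, consider forms in $dx_1,\dots,dx_n$ with coefficients in $P[\xi]$ and
the Koszul differential $\delta=\sum_i\xi_i\,dx_i\wedge{}$. By Lemma~\ref{lem:R}
and~\eqref{eq:ev}, we have $R\,\d_\fc=\delta R$ and $\ev\delta=\d_\fc\ev$. Put
$\kappa=\sum_i\iota_i\,\d/\d\xi_i$, where $\iota_i$ is the contraction with $\d_i$.
On $q$-forms that are homogeneous of degree $r$ in $\xi$, one has
$\delta\kappa+\kappa\delta=r+n-q>0$. Let $s\in\CV^q$ be a cocycle of order $\le k$,
and let $\omega_r$ be the homogeneous components of $R(s)$. Then $\delta\omega_r=0$,
and therefore
\[
s=\ev\sum_r\omega_r=\d_\fc\Bigl(\ev\sum_r\frac{\kappa\,\omega_r}{r+n-q}\Bigr).
\]
This primitive has order $\le3k$.

For an open set $W\subset E$, write $H^q(W)$ for the cohomology of the complex
over~$W$. Since the bound $3k$ does not depend on the chart, $H^q(W)=0$ for $q<n$
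whenever $W$ is a disjoint union of charts. Every open cover of a manifold has a
refinement made of finitely many families of pairwise disjoint open
sets~\cite[Chapter~I]{GHV}. So $E=W_1\cup\dots\cup W_N$, where each $W_j$ is a
disjoint union of charts. Put $Y_j=W_1\cup\dots\cup W_j$. A partition of unity on
$Y_j$ gives the exact Mayer--Vietoris sequence
\[
H^{q-1}(Y_{j-1}\cap W_j)\to H^q(Y_j)\to H^q(Y_{j-1})\oplus H^q(W_j).
\]
The set $Y_{j-1}\cap W_j$ is again a disjoint union of charts. Hence $H^q(Y_j)=0$
for $q<n$ by induction on $j$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Translations}
The proof of Theorem~\ref{thm:main} computes the gauge parameter of a symmetry
from its first component. Take the translation $\vf_i=D_{x_1}v_i$. Then
$\vf_1=D_1v_1-A_1v_1$. Since $\Phi_\mu^*v_1=v_1$, we find
$\Phi_\mu^*\vf_1=\vf_1+(\d_1\mu/\mu)v_1$ and
\[
\De_{\vf_1}(\la)=\la\vf_1+(\d_1\la)v_1,\qquad
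R(\vf_1)=\vf_1+(\xi_1-L_1)v_1=\xi_1v_1.
\]
So $f=v_1$. The resulting identity $D_{x_1}v_i=L_iv_1$ is
equation~\eqref{eq:fce} for the indices $1$ and $i$.

\subsection{The top degree}\label{subs:top}
Let $f=f(x,y)$ be a nonzero column with compact support in a chart. Then
$\Phi_\mu^*f=f$, whence $\De_f(\la)=\la f$ and $R(f)=f$. If the cocycle
$f\,dx_1\wedge\dots\wedge dx_n$ were exact, we would have $f=\sum_iL_ig_i$ with
$g_i\in P$, and $R(f)=\sum_i\xi_iR(g_i)$ would vanish at $\xi=0$. Therefore
$H^n(\CV^\bullet)\ne0$. This shows that Theorem~\ref{thm:higher} is sharp and that
the condition $n\ge2$ in Theorem~\ref{thm:main} is necessary.

\begin{thebibliography}{9}

\bibitem{BG}
G.~Barnich and M.~Grigoriev,
A Poincar\'e lemma for sigma models of AKSZ type,
\emph{J. Geom. Phys.} \textbf{61} (2011) 663--674;
\url{arXiv:0905.0547}

\bibitem{KV-book}
A.V.~Bocharov et al.,
\emph{Symmetries and Conservation Laws for Differential Equations of Mathematical
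Physics} (I.S.~Krasil{\cprime}shchik and A.M.~Vinogradov, Eds.),
Amer. Math. Soc., Providence, RI, 1999.

\bibitem{fuks}
D.B.~Fuks,
\emph{Cohomology of Infinite-Dimensional Lie Algebras},
Consultants Bureau, New York, 1986.

\bibitem{GHV}
W.~Greub, S.~Halperin, and R.~Vanstone,
\emph{Connections, Curvature, and Cohomology}, Vol.~I,
Academic Press, New York, 1972.

\bibitem{IKK}
S.~Igonin, P.H.M.~Kersten, and I.~Krasil{\cprime}shchik,
On symmetries and cohomological invariants of equations possessing flat
representations,
\emph{Differential Geom. Appl.} \textbf{19} (2003) 319--342;
\url{arXiv:math/0301344} (statements are numbered as in the arXiv version).

\bibitem{verb}
A.~Verbovetsky,
Notes on the horizontal cohomology, in:
\emph{Secondary Calculus and Cohomological Physics},
Contemp. Math. \textbf{219}, Amer. Math. Soc., Providence, RI, 1998;
\url{arXiv:math/9803115}

\bibitem{wald}
R.M.~Wald,
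On identically closed forms locally constructed from a field,
\emph{J. Math. Phys.} \textbf{31} (1990) no.~10, 2378--2384.

\end{thebibliography}
\end{document}
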